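\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}

\title{\bf Functional Inequalities for Stable-Like Dirichlet Forms by Truncation of the Jump Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_V(\dd x)=\e^{-V(x)}\dd x$ be a probability measure on $\R^d$, and let $\alpha\in(0,2)$. We give a short proof of the criteria of F.-Y. Wang and J. Wang for the Poincar\'e, super Poincar\'e and weak Poincar\'e inequalities of the $\alpha$-stable-like Dirichlet form on $L^2(\mu_V)$. The method is to replace the jump kernel by a bounded kernel below it and expand a square. For the super Poincar\'e inequality no local inequality or weighted inequality is needed, and the resulting rate function is smaller than the original one. For Cauchy-type measures the new rate is optimal.
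\end{abstract}

\section{Introduction}

Poincar\'e-type inequalities translate estimates on a Dirichlet form into properties of its semigroup. The Poincar\'e inequality gives exponential convergence to equilibrium, the weak Poincar\'e inequality of \cite{RW} gives slower rates, and the super Poincar\'e inequality of \cite{W00} gives integrability and smoothing properties. For stable-like forms, a sufficient condition for the first was found in \cite{MRS}, and explicit criteria for all three were proved by F.-Y. Wang and J. Wang \cite[Theorem 1.1]{WW}. This note gives an elementary and self-contained proof of their theorem.

The idea is visible in a simple example. For a probability measure $\mu$, the form with constant jump kernel satisfies
$$\frac12\iint (f(x)-f(y))^2\,\mu(\dd y)\mu(\dd x)=\mu(f^2)-\mu(f)^2.$$
Hence a positive lower bound on a jump kernel gives a Poincar\'e inequality, as was observed in \cite{W14}. If we insert a bounded symmetric kernel on the left, then the first term on the right is weighted by the row integrals of the kernel, and the second is controlled by $\mu(|f|)^2$. This is already the shape of a super Poincar\'e inequality.

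Now let $V:\R^d\to\R$ be measurable with $\int\e^{-V(x)}\dd x=1$, and put $\mu_V(\dd x)=\e^{-V(x)}\dd x$. For $\alpha\in(0,2)$, consider
$$\E_{\alpha,V}(f,f)=\iint_{\R^d\times\R^d}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,\dd y\,\mu_V(\dd x)$$
on $\D(\E_{\alpha,V})=\{f\in L^2(\mu_V):\E_{\alpha,V}(f,f)<\infty\}$. Write $W(x)=\e^{V(x)}(1+|x|)^{-d-\alpha}$. As in \cite{WW}, define
\begin{align*}
&h(r)=\inf_{|x|\le r}\e^{V(x)},\qquad H(r)=\sup_{|x|\le r}\e^{V(x)},\\
&\Phi(r)=\inf_{|x|\ge r}W(x),\qquad \Phi^{-1}(r)=\inf\{s\ge0:\Phi(s)\ge r\},\\
&\Psi_1(r)=\Big(\sup_{|x|\le r}\frac1{W(x)}\Big)\sup_{x\in\R^d}W(x),\\
&\Psi_2(r)=\frac1{\mu_V(B(0,r))^2}\sup_{x\in B(0,r)}\int_{B(0,r)}|x-y|^{d+\alpha}\e^{-2V(y)}\,\dd y.
\end{align*}

\begin{thm}\label{T}
In the following, $f$ ranges over $\D(\E_{\alpha,V})$.
\begin{enumerate}
\item[$(1)$] If $\Phi(0)>0$, then
\begin{equation}\label{P}
\mu_V(f^2)\le \frac{2^{d+\alpha}}{\Phi(0)}\,\E_{\alpha,V}(f,f),\qquad \mu_V(f)=0.
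\end{equation}
\item[$(2)$] If $V$ is locally bounded and $\Phi(r)\uparrow\infty$ as $r\uparrow\infty$, then there is a constant $c_1>0$ such that
\begin{equation}\label{SP}
\mu_V(f^2)\le r\,\E_{\alpha,V}(f,f)+\beta(r)\mu_V(|f|)^2,\qquad r>0,
\end{equation}
holds with
\begin{equation}\label{beta}
\beta(r)=c_1\Big(1+r^{-d/\alpha}\,H\circ\Phi^{-1}(2^{d+\alpha}r^{-1})\Big).
\end{equation}
\item[$(3)$] Let $c=2^{d+\alpha+1}/\int_{\R^d}(1+|x|)^{-d-\alpha}\dd x$. Then
\begin{equation}\label{WP}
\mu_V(f^2)\le\tilde\beta(r)\,\E_{\alpha,V}(f,f)+r\|f\|_\infty^2,\qquad r>0,\ \mu_V(f)=0,
\end{equation}
holds with
$$\tilde\beta(r)=\inf\Big\{(c\Psi_1(R))\wedge\Psi_2(R):\ \mu_V(B(0,R)^c)\le\frac r{1+r}\Big\}.$$
This function is finite whenever $\e^{-V}\in L^2_{\rm loc}(\dd x)$.
\end{enumerate}
\end{thm}

Theorem \ref{T} contains \cite[Theorem 1.1]{WW}. Parts (1) and (2) are stated there under the further assumptions that $\e^{-V}\in C_b^2(\R^d)$, which makes $V$ locally bounded, and that $\e^{-V}$ and its gradient satisfy a decay condition. The rate function there is
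$$c_1\Big(1+r^{-d/\alpha}h(R)^{-1-d/\alpha}H(R)^{2+d/\alpha}\Big),\qquad R=\Phi^{-1}(c_2r^{-1}).$$
With $c_2=2^{d+\alpha}$ this is at least \eqref{beta}, because $h\le H$. Part (3) is unchanged. Two conventions in its statement, the normalization of $V$ and the finiteness of $\tilde\beta$, are discussed in Remark \ref{R}.

The next result shows that \eqref{beta} has the correct order in the basic example.

\begin{cor}\label{C}
Let $\e^{-V(x)}$ be proportional to $(1+|x|^2)^{-(d+\varepsilon)/2}$ with $\varepsilon>\alpha$, and put
$$\theta=\frac d\alpha+\frac{d+\varepsilon}{\varepsilon-\alpha}.$$
Then \eqref{SP} holds with $\beta(r)=C(1+r^{-\theta})$ for some $C>0$. Conversely, every $\beta$ for which \eqref{SP} holds satisfies $\liminf_{r\to0}r^\theta\beta(r)>0$.
\end{cor}

In \cite[Corollary 1.2(2)]{WW} the second summand of the exponent carries the extra factor $2+d/\alpha$. That larger exponent was described as optimal in \cite{CW,W14}, but by Corollary \ref{C} it is not.

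We now compare our argument with earlier ones. The proof in \cite{WW} computes the generator, verifies a Lyapunov condition in the sense of \cite{CGWW}, and uses the fractional Sobolev inequality on balls. The simplest later proof we know is that of J. Wang \cite{W14}. He obtains the Poincar\'e inequality from the identity in the example above, and a weak Poincar\'e inequality, with a different rate function, from the same identity. Our proof of (1) is his.

For the super Poincar\'e inequality, \cite{W14} follows the scheme of \cite[Proposition 1.6]{CW} and takes four steps. It proves a weighted Poincar\'e inequality, shows that the weight is integrable, proves a local super Poincar\'e inequality by estimating averages over small balls, and combines the estimates inside and outside a large ball. The rate obtained involves $H$ at twice the radius of that ball. The main simplification here is that these four steps are replaced by a lower bound on one explicit integral, \eqref{row} below, in which no test function appears. We have not found this argument in the literature. Comparing a singular kernel with an integrable one below it is, however, a familiar device; see for instance \cite{JW}, where it is used to prove local compactness.

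In (3), the passage from a ball to $\R^d$ is that of \cite[Theorem 3.1]{RW}, and the bound by $\Psi_2$ is the Cauchy--Schwarz argument of \cite[Lemma 3.2]{WW}. Both are short and are written out in full. The bound by $\Psi_1$, which \cite{WW} derives from (1) applied to an auxiliary measure, here comes straight from the kernel.

Section 2 records two facts about the jump kernel. Theorem \ref{T} is proved in Section 3 and Corollary \ref{C} in Section 4. No outside result is used.

\section{The jump kernel of $\E_{\alpha,V}$}

From now on we write $\mu=\mu_V$, $\E=\E_{\alpha,V}$ and $p=d+\alpha$. Exchanging $x$ and $y$ in the definition of $\E$ and averaging gives
$$\E(f,f)=\frac12\iint(f(x)-f(y))^2J(x,y)\,\mu(\dd y)\mu(\dd x),\qquad J(x,y):=\frac{\e^{V(x)}+\e^{V(y)}}{|x-y|^{p}},$$
where $J=\infty$ on the diagonal, a null set. If $|y|\le|x|$, then $|x-y|\le2|x|$ and so $J(x,y)\ge2^{-p}W(x)$. Since $J$ is symmetric, it follows that
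\begin{align}
J(x,y)&\ge2^{-p}\,\Phi(|x|), && x,y\in\R^d,\label{J1}\\
J(x,y)&\ge2^{-p}\inf_{|z|\le R}W(z), && x,y\in B(0,R).\label{J2}
\end{align}

\begin{lem}\label{L}
Let $s>0$, and let $k$ be a bounded symmetric measurable kernel with $0\le k\le sJ$. Then, for $f\in\D(\E)$,
$$\iint f(x)^2k(x,y)\,\mu(\dd y)\mu(\dd x)\le s\,\E(f,f)+\iint f(x)f(y)k(x,y)\,\mu(\dd y)\mu(\dd x).$$
\end{lem}

\begin{proof}
Both integrals converge absolutely. By the symmetry of $k$, their difference equals $\frac12\iint(f(x)-f(y))^2k(x,y)\,\mu(\dd y)\mu(\dd x)$, which is at most $s\,\E(f,f)$.
\end{proof}

\section{Proof of Theorem \ref{T}}

We apply Lemma \ref{L} to the kernels $1$, $(rJ)\wedge b$ and $1_{B\times B}$, where $b$ is a constant and $B$ is a ball.

\begin{proof}[Proof of Theorem \ref{T}]
(1) By \eqref{J1}, we may take $k=1$ and $s=2^p/\Phi(0)$. This gives \eqref{P}.

\medskip
(2) Let $\omega$ be the volume of the unit ball. For $r>0$ put
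$$R=\Phi^{-1}(2^p/r),\qquad \rho=(2^{-p}\omega r)^{1/\alpha},\qquad b=1\vee\frac{H(R)}{\omega\rho^d}.$$
As $r\downarrow0$ we have $\rho\to0$ and $R\to\infty$, so there is $r_0>0$ such that $\rho\le R$ for all $r\le r_0$. For such $r$, we claim that $k=(rJ)\wedge b$ satisfies
\begin{equation}\label{row}
\int k(x,y)\,\e^{-V(y)}\,\dd y\ge1,\qquad x\in\R^d.
\end{equation}
If $|x|>R$, then $\Phi(|x|)\ge2^p/r$, and \eqref{J1} gives $k(x,\cdot)\ge1$. If $|x|\le R$, then the ball $A$ with centre $(1-\rho/R)x$ and radius $\rho$ lies in $B(x,2\rho)\cap B(0,R)$. For $y\in A$ we therefore have
$$k(x,y)\,\e^{-V(y)}\ge\frac r{(2\rho)^{p}}\wedge\frac b{H(R)}=\frac1{\omega\rho^d},$$
and $A$ has volume $\omega\rho^d$. This proves \eqref{row}.

Since $k\le b$, Lemma \ref{L} and \eqref{row} yield
$$\mu(f^2)\le r\,\E(f,f)+b\,\mu(|f|)^2.$$
As $\rho^d$ is a constant multiple of $r^{d/\alpha}$, this gives \eqref{SP} with \eqref{beta} for $r\le r_0$. For $r>r_0$, use the inequality at $r_0$ and enlarge $c_1$.

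\medskip
(3) Let $f$ be bounded with $\mu(f)=0$. We may assume $r<1$, since otherwise \eqref{WP} is trivial. Let $B=B(0,R)$ satisfy $\delta:=\mu(B^c)\le r/(1+r)$, so that $\mu(B)\ge1/2$. Put
$$a=\frac{\mu(f1_B)}{\mu(B)},\qquad v=\int_B(f-a)^2\,\dd\mu=\mu(f^21_B)-\frac{\mu(f1_B)^2}{\mu(B)}.$$
Since $|\mu(f1_B)|=|\mu(f1_{B^c})|\le\delta\|f\|_\infty$, we have
$$\mu(f^2)\le v+\Big(\delta+\frac{\delta^2}{1-\delta}\Big)\|f\|_\infty^2\le v+r\|f\|_\infty^2.$$
It remains to bound $v$ by $c\Psi_1(R)\E(f,f)$ and by $\Psi_2(R)\E(f,f)$.

For the first bound, let $s=2^p\sup_{|x|\le R}W(x)^{-1}$. We may assume $s<\infty$. By \eqref{J2}, Lemma \ref{L} applies to $k=1_{B\times B}$ and gives $\mu(B)v\le s\,\E(f,f)$. Hence $v\le2s\,\E(f,f)$. Moreover, $2s\le c\Psi_1(R)$, because
$$\int(1+|x|)^{-p}\,\dd x=\mu(W)\le\sup W.$$

For the second bound, the Cauchy--Schwarz inequality gives, for $x\in B$,
$$(f(x)-a)^2=\frac1{\mu(B)^2}\Big(\int_B(f(x)-f(y))\,\e^{-V(y)}\dd y\Big)^2\le\Psi_2(R)\int_B\frac{(f(x)-f(y))^2}{|x-y|^p}\,\dd y.$$
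Integrating over $B$ against $\mu$, we get $v\le\Psi_2(R)\E(f,f)$. Taking the infimum over $R$ proves \eqref{WP}. Finally, $\Psi_2(R)\le\mu(B)^{-2}(2R)^p\int_B\e^{-2V(y)}\dd y$, which gives the finiteness of $\tilde\beta$.
\end{proof}

\begin{rem}\label{R}
(a) We have assumed that $Z:=\int\e^{-V(x)}\dd x$ equals $1$, as do the abstract and the proofs of \cite{WW}. For general $Z\in(0,\infty)$ and $\mu_V=Z^{-1}\e^{-V}\dd x$, apply Theorem \ref{T} to $V+\log Z$. This leaves $\mu_V$, $\E_{\alpha,V}$ and $\Psi_1$ unchanged and multiplies $h$, $H$ and $\Phi$ by $Z$. So (1) and (2) hold with other constants, and (3) holds with $Z^{-2}\Psi_2$ in place of $\Psi_2$. This factor cannot be dropped: adding a large constant to $V$ makes $\Psi_2$ arbitrarily small without changing the measure or the form.

(b) The condition $\e^{-V}\in L^2_{\rm loc}(\dd x)$ is not used for \eqref{WP} itself. It is implicit in the assertion $\tilde\beta<\infty$ of \cite{WW}, for which it is necessary. Indeed, if $\e^{-V}\notin L^2(B(0,R))$, then $\e^{-V}$ is unbounded on this ball, so $\Psi_1(R)=\infty$. Also $\Psi_2(R)=\infty$, because $|y-x|^p+|y+x|^p\ge|x|^p$. The same holds for every larger radius, and so $\tilde\beta(r)=\infty$ for small $r$.
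\end{rem}

\section{Proof of Corollary \ref{C}}

Here $\lesssim$ and $\asymp$ denote inequalities up to constants depending only on $d$, $\alpha$ and $\varepsilon$.

\begin{proof}[Proof of Corollary \ref{C}]
We have $\Phi(s)\asymp(1+s)^{\varepsilon-\alpha}$ and $H(s)\asymp(1+s)^{d+\varepsilon}$. Thus
$$H\circ\Phi^{-1}(2^p/r)\lesssim1+r^{-(d+\varepsilon)/(\varepsilon-\alpha)},$$
and the first assertion follows from Theorem \ref{T}(2).

For the converse, let $t\in(0,1)$, choose $z\in\R^d$ with $|z|=4t^{-\alpha/(\varepsilon-\alpha)}\ge4$, and set
$$f(x)=\big(1-|x-z|/t\big)^+,\qquad u=|z|^{-d-\varepsilon}.$$
On $U=B(z,|z|/2)$, which contains the support of $f$, we have $\e^{-V}\asymp u$. Hence $\mu(f^2)\asymp\mu(f)\asymp ut^d$.

We split the integral defining $\E(f,f)$ according to whether $x\in U$. By scaling, the part with $x\in U$ is
$$\lesssim u\iint_{\R^d\times\R^d}\frac{(f(x)-f(y))^2}{|x-y|^p}\,\dd y\,\dd x\asymp ut^{d-\alpha},$$
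the integral being finite because $f$ is Lipschitz with compact support. If $x\notin U$, then $f(x)=0$, and $|x-y|\ge|z|/4$ for $y$ in the support of $f$. So the remaining part is
$$\lesssim t^d|z|^{-d-\alpha}=ut^d|z|^{\varepsilon-\alpha}\asymp ut^{d-\alpha}.$$
Thus there are constants $C_1,C_2>0$, independent of $t$, such that
$$\E(f,f)\le C_1t^{-\alpha}\mu(f^2),\qquad \mu(|f|)^2\le C_2ut^d\mu(f^2).$$
Applying \eqref{SP} with $r=t^\alpha/(2C_1)$, we obtain
$$\beta(r)\ge\frac1{2C_2ut^d}\asymp t^{-d-\alpha(d+\varepsilon)/(\varepsilon-\alpha)}\asymp r^{-\theta}.$$
Every $r\in(0,1/(2C_1))$ arises in this way, which completes the proof.
\end{proof}

\end{document}
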